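\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\lot}{\otimes^{\mathbb{L}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wK}{\widetilde{K}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}

\begin{document}

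\title[$k$-invariants beyond the metastable range]{$k$-invariants for DG categories beyond the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $n<m\leq\infty$, when the $m$th Postnikov section of a dg category is the homotopy fiber of a single $k$-invariant on the $n$th. Up to an explicit trivial square zero summand, this happens exactly when the multiplication on the fiber between the two sections vanishes as a morphism of bimodules. The summand can be removed if $m\leq 3n+4$, and this bound is optimal. For larger $m$ we give a complete sequence of obstructions and find the exact degree at which each is first needed. Over $\QQ$, we determine up to one the number of $k$-invariants needed to join any two sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ca$ be a homologically connective dg category over a commutative ring $R\neq0$. Write $\PP_n(\ca)=\tau_{\leq n}\tau_{\geq0}\ca$ for its Postnikov sections, and $\PP_\infty(\ca)=\tau_{\geq 0}\ca$. In this introduction the sections are tacitly replaced by cofibrant models. The main theorem of Tabuada's article \cite{Tab} is a homotopy fiber sequence
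$$\PP_{n+1}(\ca)\longrightarrow \PP_n(\ca)\longrightarrow \PP_n(\ca)\ltimes \HH_{n+1}(\ca)[n+2]$$
of dg categories over $\PP_n(\ca)$. There are similar one-step results for ring spectra \cite{DS} and for enriched $\infty$-categories \cite{HNP}.

We ask how many steps of the tower one $k$-invariant can describe. For $0\leq n<m\leq\infty$, call $\PP_m(\ca)\to\PP_n(\ca)$ \emph{principal} if there is a homotopy fiber sequence
\begin{equation}\label{principal}
\PP_m(\ca)\longrightarrow \PP_n(\ca)\longrightarrow \PP_n(\ca)\ltimes M[1]
\end{equation}
over $\PP_n(\ca)$, with $M$ a connective bimodule. Let $I$ be the fiber of $\PP_m(\ca)\to\PP_n(\ca)$ in the derived category of $\PP_m(\ca)$-bimodules. Composition defines morphisms
$$\mu_r:\underbrace{I\lot\cdots\lot I}_{r}\longrightarrow I$$
in this category, the tensor products being taken over $\PP_m(\ca)$.

The best previous answer known to us comes from Lurie's theorem on small extensions \cite[\S7.4.1]{HA}: a morphism of connective algebras is a square zero extension if its fiber lies in degrees $[c,2c]$ and has null multiplication. Here this gives \eqref{principal} when $m\leq 2n+2$ and $\mu_2=0$.

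\medskip

{\bf $k$-invariants:} Our main theorem says what the condition $\mu_2=0$ means, with no restriction on $m$ or on $R$.

\begin{theorem}[\ref{main}]\label{introA}
For all $0\leq n<m\leq\infty$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mu_2=0$;
\item[(b)] for $N=\PP_n(\ca)\lot I$, with its natural $\PP_n(\ca)$-bimodule structure, there is a homotopy fiber sequence over $\PP_n(\ca)$
$$\PP_m(\ca)\ltimes (I\lot I)[1]\longrightarrow \PP_n(\ca)\longrightarrow \PP_n(\ca)\ltimes N[1]\,;$$
\item[(c)] $\PP_m(\ca)$ is a retract, over $\PP_n(\ca)$, of the homotopy fiber of a derived derivation $\PP_n(\ca)\to\PP_n(\ca)\ltimes M[1]$ with $M$ connective.
\end{itemize}
\end{theorem}

{\bf Obstruction theory:} The summand $(I\lot I)[1]$ cannot always be dropped. We construct classes $\theta_0,\theta_1,\ldots$ which decide when it can. The first is $\mu_2$, up to shift and sign. Each later one is defined once its predecessor vanishes and a splitting has been chosen.

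\begin{theorem}[\ref{obstruction} and \ref{sharp}]\label{introB}
Let $0\leq n<m\leq\infty$ and $j\geq0$.
\begin{itemize}
\item[(i)] $\PP_m(\ca)\to\PP_n(\ca)$ is principal if and only if all the classes $\theta_i$ vanish, for suitable choices.
\item[(ii)] If $m\leq 2n+1+j(n+3)$, it suffices that $\theta_0,\ldots,\theta_{j-1}$ vanish.
\item[(iii)] For every larger $m$, and over every $R$, this does not suffice.
\end{itemize}
In particular, the sequence \eqref{principal} exists whenever $\mu_2=0$ and $m\leq 3n+4$, and the bound $3n+4$ is optimal for every $n$.
\end{theorem}

{\bf Number of $k$-invariants:} Now drop every hypothesis on the multiplication. Let $\nu$ be the least $r$ with $\mu_r=0$. Let $\ell$ be the least number of successive homotopy fibers of derived derivations needed to obtain $\PP_m(\ca)$ from $\PP_n(\ca)$. Both may be infinite when $m=\infty$.

\begin{theorem}[\ref{length}]\label{introC}
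The number $\ell$ is finite if and only if $\nu$ is. If $2\leq\nu<\infty$, then
$$\lceil\log_2\nu\rceil\leq\ell\leq\lceil\log_2(\nu-1)\rceil+2\,.$$
If moreover $\QQ\subset R$, then $\ell$ equals $\lceil\log_2\nu\rceil$ or $\lceil\log_2\nu\rceil+1$, and both cases occur.
\end{theorem}

The last assertion rests on a version of Theorem~\ref{introA} for all $\mu_r$ (Theorem~\ref{rational}). That version fails over every ring which does not contain $\QQ$ (Proposition~\ref{charp}). As an application, when $\nu<\infty$ the infinite family of obstructions to `rigidification' in \cite{Tab} can be replaced by a finite one, and by a single class when $\mu_2=0$ (Corollary~\ref{rigid}).

\medskip

{\bf Related work:} In his range Lurie also proves that the $k$-invariant is unique; we consider only existence. Modules over a given square zero extension are described by Barkan \cite{Barkan}. Our use of free algebras and of powers of their ideals follows Cuntz and Quillen \cite{CQ}.

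The guiding analogy is with Lusternik--Schnirelmann category. Retractions of the quotient by a power of an augmentation ideal were introduced by F\'elix and Halperin \cite{FH}, and in the associative case by Halperin and Lemaire \cite{HL}. The principle that a linear retraction can be upgraded to a multiplicative one is due to Hess \cite{Hess}, for Sullivan algebras, and Theorem~\ref{rational} is modelled on it. Bimodule invariants of cochain algebras over a field were studied by Idrissi \cite{Idrissi} and Ndombol \cite{Ndombol}. For simply connected cochain algebras of finite type, Ndombol identifies the invariant of \cite{HL}, in any characteristic, with a bimodule invariant which he defines. We have not compared his definition with that of $\nu$, and we do not use his result. These works concern augmentations to the ground field. For us the base is an arbitrary Postnikov section and there is no splitting, which is the source of the higher obstructions (Remark~\ref{split}). The range $m\leq3n+4$ is analogous to the range of Berstein and Hilton \cite{BH} in which co-H-spaces are suspensions, and Theorem~\ref{introC} to the comparison of category with cone length \cite{Cornea}.

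\section{Preliminaries}

Differentials lower the degree. \emph{Positively graded} means zero in negative degrees, and \emph{$q$-connective} means without homology in degrees $<q$. We use the model structure of \cite{Model} on the category $\dgcat$ of small dg categories. Its weak equivalences are the quasi-equivalences and all its objects are fibrant. Its fibrations are the dg functors which are surjective on complexes of morphisms and lift homotopy equivalences.

Unless stated otherwise, the dg categories in an argument have a common set of objects, and dg functors are the identity on it. We treat them as dg algebras for the tensor product
$$(X\otimes Y)(x,z)=\bigoplus_y X(y,z)\otimes_R Y(x,y)\,,$$
and speak accordingly of ideals, kernels and tensor categories $T(V)$. The derived category of $A$-bimodules is denoted by $\cd(A^e)$. For a bimodule $M$, the dg category $A\ltimes M$ is $A\oplus M$ with $M\cdot M=0$.

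We will use the following standard facts.

\begin{itemize}
\item[(P1)] Call a positively graded dg category \emph{semi-free} if its underlying graded category is $T(V)$, with $V$ degreewise $R$-free. Such a dg category is cofibrant. Every dg functor $A\to S$ between positively graded dg categories factors as $A\to\wS\to S$, where the first arrow is a cofibration which freely adjoins generators and the second is a surjective quasi-isomorphism. Indeed, for $k=0,1,\ldots$ in turn, adjoin a generator of degree $k$ for every pair $(z,c)$, where $z$ is a cycle of degree $k-1$ already constructed and $c\in S_k$ bounds its image. With this construction every homogeneous morphism of $S$ is the image of a generator.
\item[(P2)] A surjection of positively graded dg categories is a fibration if the induced functor on $\HH_0$ has nilpotent kernel. Indeed, morphisms of degree $0$ lift, and invertibility can be tested modulo a nilpotent ideal.
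\item[(P3)] Over a positively graded dg category, call a module or bimodule \emph{semi-free} if it is bounded below and its underlying graded object is free. Morphisms out of it in the derived category are homotopy classes of actual maps, and tensoring with it preserves quasi-isomorphisms \cite{Keller}. A $q$-connective object has a semi-free resolution generated in degrees $\geq q$. Hence connectivities add under $\lot$, and there are no nonzero morphisms from a $q$-connective object to one with homology in degrees $<q$.
\end{itemize}

For dg categories over $B$, the words \emph{equivalent} and \emph{retract} refer to the homotopy category $\Ho(\dgcat\downarrow B)$. Since all dg categories are fibrant, this category is invariant under quasi-equivalences of $B$.

\begin{definition}
An \emph{extension of order $r$} of $B$ is a surjection $S\to B$ of positively graded dg categories whose kernel $K$ satisfies $K^r=0$. For $r=2$ we call it a \emph{square zero extension}.

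As in \cite{Tab}, a \emph{derived derivation} is a morphism $B\to B\ltimes M[1]$ in $\Ho(\dgcat\downarrow B)$. Its \emph{homotopy fiber} is its homotopy pullback with the zero section. We always take $M$ to be $0$-connective, and so may take it positively graded.
\end{definition}

\begin{lemma}\label{fibers}
Let $B$ be semi-free and $M$ a positively graded $B$-bimodule. Up to equivalence, the homotopy fibers of derived derivations $B\to B\ltimes M[1]$ are the square zero extensions of $B$ with kernel $M$.
\end{lemma}

\begin{proof}
By (P1) and (P2), a derived derivation is represented by a section of $B\ltimes M[1]\to B$. Such a section amounts to a derivation $\delta:B\to M$ of degree $-1$ with $d\delta+\delta d=0$. Replace the zero section by the fibration $B\ltimes\cone(\id_M)\to B\ltimes M[1]$. The pullback is isomorphic to the graded category $B\ltimes M$ with differential
\begin{equation}\label{twisted}
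d(b,x)=(db,\,dx+\delta b)\,.
\end{equation}
Conversely, since $B$ is free, a square zero extension of $B$ has a section $\sigma$ as a graded category. It therefore has the form \eqref{twisted}, with $\delta=d\sigma-\sigma d$.
\end{proof}

\section{Postnikov sections}

We first choose a model of $\PP_m(\ca)\to\PP_n(\ca)$ in which the morphisms $\mu_r$ are inclusions of ideals. We then prove the necessary conditions and the lower bound stated in the introduction.

\subsection{Free model}

\begin{lemma}\label{model}
Let $S\to B$ be a surjection of positively graded dg categories, with $B=T(V)$ semi-free. There is a surjective quasi-isomorphism $A\to S$ such that $A=T(V\oplus W)$ is semi-free and the composite $f:A\to B$ is the identity on $V$ and zero on $W$.
\end{lemma}

\begin{proof}
Construct $A\to S$ by (P1), starting from $T(0)$. For each basis element of $V$ choose a generator of $A$ above it. This defines a section $\sigma:B\to A$ of graded categories. Replace every other generator $x$ by $x-\sigma f(x)$.
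\end{proof}

Choose a surjective quasi-isomorphism $B\to\PP_n(\ca)$ with $B$ semi-free, and apply the lemma to $S=B\times_{\PP_n(\ca)}\PP_m(\ca)$. The resulting arrow $f:A\to B$ is quasi-isomorphic to $\PP_m(\ca)\to\PP_n(\ca)$. Any arrow with this property, and of the form described in the lemma, is called a \emph{free model}.

\begin{notation}
From now on $f:A\to B$ is a free model, $I=\ker f$ and $N=I/I^2$. We set $I^0=A$. The homology of $I$ lies in degrees $[n+1,m]$.
\end{notation}

As a graded object, $I=A\otimes W\otimes B=B\otimes W\otimes A$. Thus $I$ is semi-free as a left and as a right $A$-module. So are its powers, and
\begin{equation}\label{powers}
I^a\lot_A I^b\simeq I^a\otimes_A I^b\cong I^{a+b}\,.
\end{equation}
Moreover $N=B\otimes W\otimes B$ is a semi-free $B$-bimodule, and $N\simeq B\lot_AI$.

\begin{definition}
We denote by $\mu_r$ the class in $\cd(A^e)$ of the inclusion $I^r\to I$. The \emph{nilpotence index} $\nu$ is the least $r\geq1$ with $\mu_r=0$, or $\infty$ if there is none. We call $f$ \emph{principal} if $A$ is equivalent to a square zero extension of $B$.
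\end{definition}

By \eqref{powers} and Lemma~\ref{fibers}, these are the notions of the introduction. Free models are fibrations between cofibrant objects, so any two are related by a quasi-isomorphism of arrows. By \eqref{powers} it induces quasi-isomorphisms on all $I^r$ and on $N$. Hence nothing below depends on the choice of a free model.

\subsection{Retracts and towers}

\begin{definition}
A \emph{tower of length $l$} is a sequence $S_l\to\cdots\to S_0=B$ in which each arrow is a square zero extension followed by a surjective quasi-isomorphism. We denote by $\ell$ the least $l$ such that $A$ is equivalent to the top $S_l$ of such a tower, or $\infty$ if there is none.
\end{definition}

By Lemma~\ref{fibers}, applied to semi-free resolutions of the $S_i$, this is the number $\ell$ of the introduction.

\begin{lemma}\label{retract}
Let $S\to B$ be a fibration with kernel $K$, with $S$ positively graded. If $A$ is a retract of $S$, then there are dg functors $A\to\wS\to A$ over $B$ whose composite is the identity, and a surjective quasi-isomorphism $\wS\to S$ over $B$. In particular, the induced map $I\to K$ is a split monomorphism in $\cd(A^e)$.
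\end{lemma}

\begin{proof}
Represent the morphism $A\to S$ by a dg functor over $B$, and factor it through $\wS$ by (P1). Since $\wS$ is cofibrant and $f$ is a fibration, the retraction is represented by a dg functor $\wS\to A$ over $B$. Its restriction to $A$ is homotopic to the identity. By the homotopy extension property of the cofibration $A\to\wS$, we can make it equal to the identity. The last assertion follows by passing to kernels.
\end{proof}

\begin{proposition}\label{necessary}
\begin{itemize}
\item[(i)] If $A$ is a retract of an extension of order $r$ of $B$, then $\mu_r=0$.
\item[(ii)] If $A$ is a retract of the top of a tower of length $l$, then $\mu_{2^l}=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The composite of $\mu_r$ with the split monomorphism $I\to K$ of Lemma~\ref{retract} factors through $K^r=0$.

(ii) Take $A\to S_l$ as in Lemma~\ref{retract} and put $K_i=\ker(S_i\to B)$. It suffices to show that $I^{2^i}\to K_i$ vanishes in $\cd(A^e)$ for all $i$. This is clear for $i=0$. Assume it for $i$, and put $q=2^i$. There is a dg ideal $J\subset K_{i+1}$ with $J^2=0$ and $K_{i+1}/J\simeq K_i$. So $I^q\to K_{i+1}$ factors through $J$ in $\cd(A^e)$. By \eqref{powers}, the map $I^{2q}\to K_{i+1}$ is the composite
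$$I^q\lot_AI^q\longrightarrow K_{i+1}\lot_AK_{i+1}\longrightarrow K_{i+1}\,.$$
It therefore factors through the multiplication $J\lot_AJ\to K_{i+1}$, which is zero.
\end{proof}

\section{$k$-invariants}

This section contains the converses to Proposition~\ref{necessary}. We treat $r=2$ over any ring, and then all $r$ in characteristic zero. After showing that this hypothesis is necessary, we estimate $\ell$.

\subsection{The fiber sequence}

\begin{definition}\label{kinv}
The \emph{$k$-invariant} $\gamma_{n,m}:B\to B\ltimes N[1]$ is the derived derivation attached by Lemma~\ref{fibers} to the square zero extension $A/I^2\to B$. It is given by $\delta=d\sigma-\sigma d$ modulo $I^2$, where $\sigma$ is the inclusion $T(V)\to T(V\oplus W)$.
\end{definition}

\begin{proposition}\label{splitting}
Let $1\leq a\leq r\leq 2a$. If the inclusion $I^r\to I^a$ vanishes in $\cd(A^e)$, then $A/I^r$ is equivalent to $A\ltimes I^r[1]$ over $B$.
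\end{proposition}

\begin{proof}
The connecting morphism $I^a/I^r\to I^r[1]$ has a section in $\cd(A^e)$. Represent it by a map of bimodules $s:Q\to I^a/I^r$, where $Q\to I^r[1]$ is a semi-free resolution. Since $r\leq2a$, the ideal $I^a/I^r$ has square zero. Hence
$$A\ltimes Q\longrightarrow A/I^r,\qquad (x,y)\longmapsto \overline{x}+s(y)$$
is a dg functor under $A$ and over $B$. On the cones of the maps from $A$ it induces the isomorphism $Q\to I^r[1]$ of $\cd(A^e)$, so it is a quasi-isomorphism. So is $A\ltimes Q\to A\ltimes I^r[1]$.
\end{proof}

\begin{theorem}\label{main}
For all $0\leq n<m\leq\infty$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mu_2=0$;
\item[(b)] there is a homotopy fiber sequence over $B$
$$A\ltimes I^2[1]\longrightarrow B\longrightarrow B\ltimes N[1]\,;$$
\item[(c)] $A$ is a retract of the homotopy fiber of a derived derivation of $B$.
\end{itemize}
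In {\rm(b)} the second arrow can be taken to be $\gamma_{n,m}$.
\end{theorem}

\begin{proof}
The homotopy fiber of $\gamma_{n,m}$ is $A/I^2$. So (a) implies (b), by Proposition~\ref{splitting} with $a=1$ and $r=2$. Since $A$ is a retract of $A\ltimes I^2[1]$, (b) implies (c). Finally (c) implies (a), by Lemma~\ref{fibers} and Proposition~\ref{necessary}(i).
\end{proof}

\subsection{Higher nilpotence}

For $r>2$ the ideal $I/I^r$ need not have square zero, and the argument above breaks down. Instead we construct a derivation and use its eigenspaces to obtain the splitting.

Fix $r\geq2$ and put $P=I^r$, $S=A/P$ and $Y=I/P$. The next two lemmas hold over any ring.

\begin{lemma}\label{descent}
Every morphism $s:P[1]\to Y$ in $\cd(A^e)$ is the composite of the projection $P[1]\to(P/P^2)[1]$ with the restriction of a morphism $s':(P/P^2)[1]\to Y$ in $\cd(S^e)$.
\end{lemma}

\begin{proof}
We first represent $s$ by a short exact sequence. Let $L$ be the kernel of the action $A\otimes P\to P$. Since $A$ is a tensor category, $L\cong A\otimes(V\oplus W)\otimes P$ as a graded bimodule. As $P$ is free on the right, both $L$ and $A\otimes P$ are semi-free bimodules. Hence $\widetilde P=\cone(L\to A\otimes P)$ is a semi-free resolution of $P$. The kernel of $\widetilde P\to P$ is the contractible bimodule $\cone(\id_L)$.

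Put $Y'=Y[-2]$. Represent $s[-1]$ by a map $\widetilde P\to Y'[1]$, and form the corresponding graded split extension of $\widetilde P$ by $Y'$. It splits over $\cone(\id_L)$, since that bimodule is contractible. Dividing by the image of a splitting gives an exact sequence of $A$-bimodules
$$0\longrightarrow Y'\longrightarrow Z\longrightarrow P\longrightarrow0$$
with connecting morphism $s[-1]$.

Let $a,b\geq0$ with $a+b\geq r-1$. By \eqref{powers} the sequence
$$I^a\otimes_AY'\otimes_AI^b\longrightarrow I^a\otimes_AZ\otimes_AI^b\longrightarrow I^{a+r+b}\longrightarrow0$$
is exact. Thus the kernel of $I^aZI^b\to P$ is $I^aY'I^b$, which is zero. So $I^aZI^b$ maps isomorphically onto $I^{a+r+b}$.

For $a+b=r-1$, the sub-bimodules $I^{a+1}ZI^b$ and $I^aZI^{b+1}$ of $I^aZI^b$ have the same image $I^{2r}$, and are therefore equal. Letting $a$ vary gives $PZ=ZP$, and this bimodule maps isomorphically onto $P^2$. Hence
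$$0\longrightarrow Y'\longrightarrow Z/PZ\longrightarrow P/P^2\longrightarrow0$$
is an exact sequence of $S$-bimodules. Its connecting morphism, shifted once, is $s'$.
\end{proof}

Factor $A\to S$ through $\wS$ as in (P1), and put $\wK=\ker(\wS\to B)$. Then $\wK\to Y$ is a quasi-isomorphism and $\wK/I=\wS/A$.

\begin{lemma}\label{euler}
If $\mu_r=0$, there is a derivation $E:\wS\to\wK$ of degree $0$ which commutes with $d$, vanishes on $A$, and induces the identity on $\HH_*(\wS/A)$.
\end{lemma}

\begin{proof}
Let $J=\ker(\wS\to S)$. It is acyclic and $\wS/A=J/P$. So $z\mapsto dz$, for $z\in J$ with $dz\in P$, identifies $\HH_*(\wS/A)$ with $\HH_*(P[1])$. Under this identification, $\HH_*(\wK)\to\HH_*(\wS/A)$ is, up to sign, the connecting map $\HH_*(Y)\to\HH_*(P[1])$. Since $\mu_r=0$, there is a morphism $s:P[1]\to Y$ in $\cd(A^e)$ which induces a right inverse of it. Let $s'$ be given by Lemma~\ref{descent}.

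By lifting the adjoined generators, choose a graded functor $\lambda:\wS\to A/P^2$ over $S$ which extends the projection on $A$. Then $\lambda d-d\lambda$ is a derivation $\wS\to P/P^2$ of degree $-1$, which anticommutes with $d$ and vanishes on $A$. For $z$ as above, $\lambda z$ lies in $P/P^2$. Hence the induced map $\HH_*(\wS/A)\to\HH_*((P/P^2)[1])$ is the one given by the projection $P\to P/P^2$.

Derivations of $\wS$ which vanish on $A$ correspond to bimodule maps out of
$$\Omega=\ker(\wS\otimes_A\wS\to\wS)\,.$$
This $\wS$-bimodule is semi-free on the adjoined generators. So the composite
$$\Omega\longrightarrow(P/P^2)[1]\stackrel{s'}{\longrightarrow}Y\simeq\wK$$
in $\cd(\wS^e)$ is represented by an actual map. Let $E$ be the corresponding derivation. It induces $\HH_*(s):\HH_*(\wS/A)\to\HH_*(\wK)$, and the lemma follows from the choice of $s$.
\end{proof}

\begin{theorem}\label{rational}
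Suppose that $\QQ\subset R$, and let $r\geq2$. The following are equivalent:
\begin{itemize}
\item[(a)] $\mu_r=0$;
\item[(b)] $A\ltimes I^r[1]$ is equivalent to $A/I^r$ over $B$;
\item[(c)] $A$ is a retract of an extension of order $r$ of $B$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{necessary}(i), only (a)$\Rightarrow$(b) needs proof. Take $E$ as in Lemma~\ref{euler}. In the exact sequence
$$0\longrightarrow\HH_*(I)\longrightarrow\HH_*(\wK)\longrightarrow\HH_*(\wS/A)\longrightarrow0\,,$$
it acts by $0$ on the left and by $1$ on the right. So $\HH_*(\wK)=\HH_*(I)\oplus H'$, with $E=1$ on $H'$.

Let $\Lambda$ be the free graded commutative $\QQ$-algebra on $y$ in degree $0$ and $\eta$ in degree $-1$. Let $z$ be a central variable of degree $0$. Equip $\Lambda\otimes_\QQ\wS[z]$ with the derivation
$$d+\eta\,(\partial_y+E-z\partial_z)\,.$$
Its square is zero, since $\eta^2=0$ and $E$ commutes with $d$. Put
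$$K_w=(\Lambda\otimes_\QQ\wK)z^w\quad(w\geq0),\qquad G_0=A+K_0,\qquad G=G_0\oplus\bigoplus_{w\geq1}K_w\,.$$
Then $G$ is a dg subcategory, graded by the exponent of $z$. Setting $y=\eta=0$ and $z=1$ defines a dg functor $G\to\wS$ under $A$. The kernel of $G\to B$ is $\bigoplus_{w\geq0}K_w$.

The complex $K_w$ is the mapping fiber of the endomorphism $\partial_y+E-w$ of $\wK[y]$. On homology this endomorphism is $\partial_y-w$ on $\HH_*(I)[y]$, and $\partial_y+1-w$ on $H'[y]$. On polynomials with coefficients in a rational vector space, $\partial_y+c$ is bijective for every integer $c\neq0$, while $\partial_y$ is onto and its kernel consists of the constants. Therefore $G\to\wS$ identifies $\HH_*(K_0)$ with $\HH_*(I)$ and $\HH_*(K_1)$ with $H'$, and $K_w$ is acyclic for $w\geq2$.

We obtain quasi-isomorphisms, under $A$ and over $B$,
$$S\longleftarrow\wS\longleftarrow G\longrightarrow G\Big/\bigoplus_{w\geq2}K_w=G_0\ltimes K_1\longleftarrow A\ltimes K_1\,.$$
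Taking cones of the maps from $A$ gives $K_1\simeq P[1]$ in $\cd(A^e)$. This proves (b).
\end{proof}

\subsection{Positive characteristic}

A ring which does not contain $\QQ$ has a residue field of positive characteristic. So the next result shows that the hypothesis on $R$ in Theorem~\ref{rational} cannot be weakened. The algebra $\Gamma$ below is suggested by the non-trivial Postnikov extensions of $\mathbb{F}_p$ over $\mathbb{Z}$ in \cite{DS2}.

\begin{proposition}\label{charp}
Suppose that $R$ has a residue field $k$ of characteristic $p>0$. Let $n\geq0$, $m=\infty$ and $r>(p+1)^2+1$. There is a dg algebra $\ca$ for which $\mu_r=0$, although $A$ is not a retract of an extension of order $r$ of $B$.
\end{proposition}

\begin{proof}
Put $\rho=r-p-1$, so that
\begin{equation}\label{ineq}
ri+1<\rho(i+1)\qquad\text{for }1\leq i\leq p\,.
\end{equation}
Choose an even integer $q>\max(n,2p)$. Let $\Gamma=k[t]\langle x_1,\ldots,x_{p-1}\rangle$, where $t$ is a central cycle of degree $q$ and $|x_i|=q\rho i+2i-1$. With $\beta=\sum_ix_iz^i$, define the differential by
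$$d\beta=t^\rho z+\beta^2\qquad\text{in }\Gamma[z]/(z^p)\,.$$
Give $t$ weight $1$ and $x_i$ weight $\rho i$. The differential preserves weights. Let $\ca$ be the quotient of $\Gamma$ by the part of weight $>rp$, and let $J$ be the kernel of $\ca\to k=\PP_n(\ca)$.

Consider a monomial $t^ax_{i_1}\cdots x_{i_l}$ which is nonzero in $\ca$, and put $e=i_1+\cdots+i_l$. By \eqref{ineq} we have $l\leq e\leq p$. The degree of the monomial is
\begin{equation}\label{degree}
q\,(a+\rho e)+(2e-l),\qquad\text{with }0\leq 2e-l<q\,.
\end{equation}

\smallskip

\emph{Vanishing of $\mu_r$.} Let $D$ be the even $k[t]$-linear derivation of $\Gamma$ with $Dx_i=(i+1)x_{i+1}$ for $i<p-1$ and $Dx_{p-1}=0$. Then $D\beta=\partial_z\beta-x_1$. In characteristic $p$ the operator $\partial_z$ is a derivation of $k[z]/(z^p)$. Hence
$$(dD-Dd)\beta=\partial_z(\beta^2)-(\partial_z\beta-x_1)\beta-\beta(\partial_z\beta-x_1)=x_1\beta+\beta x_1\,,$$
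that is, $[d,D]=[x_1,-]$.

Let $\Omega$ be the kernel of the product $\pi:\Gamma\otimes_{k[t]}\Gamma\to\Gamma$. The bimodule map $h$ with $h(1\otimes1)=x_1$ is a null-homotopy of $t^\rho\pi$. Its restriction to $\Omega$ corresponds to the derivation $\pm[x_1,-]$, and so has a null-homotopy given by $D$. Together these form a null-homotopy of
$$\cone(\Omega\to\Gamma\otimes_{k[t]}\Gamma)\stackrel{\sim}{\longrightarrow}\Gamma\stackrel{t^\rho}{\longrightarrow}\Gamma\,.$$
Thus the inclusion $t^{\rho+1}\Gamma\to t\Gamma$ becomes null-homotopic on a resolution of its source. All the maps involved are homogeneous for the weight, and discarding the weights $>rp$ is an exact functor. So $t^{\rho+1}\ca\to t\ca$ vanishes in the derived category of $\ca$-bimodules.

Since $l\leq p$ for every nonzero monomial, $J^r\subset t^{\rho+1}\ca$. Hence the composite of $\mu_r$ with the quasi-isomorphism $I\to J$ factors through $t^{\rho+1}\ca\to t\ca$, and $\mu_r=0$.

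\smallskip

\emph{Absence of a retraction.} Let $\cm$ be the semi-free $R$-algebra on generators $u_i$ $(i\geq0)$ and $v_i$ $(i\geq1)$, with
$$|u_i|=q(ri+1)+2i,\qquad |v_i|=qri+2i-1\,.$$
Writing $u=\sum u_iz^i$ and $v=\sum v_iz^i$, its differential is $du=vu-uv$, $dv=zu^r+v^2$. One checks directly that $d^2=0$.

Suppose that $A$ is a retract of an extension $S$ of order $r$, and take $A\to\wS\to A$ as in Lemma~\ref{retract}. Choose a cycle of $I$ representing $t$. Its image in $S$ has zero $r$th power. Sending $u_0$ to this image and all other generators to $0$ therefore defines a dg functor $\cm\to S$. Lift it to $\wS$ and compose with $\wS\to A\to\ca$. We get $\phi:\cm\to\ca$ with $\phi(u_0)=t$.

Let $1\leq i\leq p$. By \eqref{degree} and \eqref{ineq}, a monomial of degree $|u_i|$ or $|v_i|$ has $e\leq i$, and $2e-l$ equal to $2i$ or $2i-1$ respectively. The first case is impossible, and the second forces $e=i$ and $l=1$. Hence
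$$\phi(u_i)=0,\qquad \phi(v_i)=c_i\,t^{(p+1)i}x_i\ \ (i<p),\qquad\phi(v_p)=0\,,$$
with $c_i\in k$. The formula for $dv_i$ gives $c_i=1$ by induction on $i$. The formula for $dv_p$ then gives
$$t^{(p+1)p}\sum_{i=1}^{p-1}x_ix_{p-i}=0\,.$$
But this element has weight $rp$ and is nonzero in $\ca$.
\end{proof}

\subsection{Number of $k$-invariants}

\begin{theorem}\label{length}
The number $\ell$ is finite if and only if $\nu$ is. If $2\leq\nu<\infty$, then
$$\lceil\log_2\nu\rceil\leq\ell\leq\lceil\log_2(\nu-1)\rceil+2\,.$$
If moreover $\QQ\subset R$, then $\ell\leq\lceil\log_2\nu\rceil+1$, and the least length of a tower whose top has $A$ as a retract is exactly $\lceil\log_2\nu\rceil$.
\end{theorem}

\begin{proof}
The lower bounds follow from Proposition~\ref{necessary}(ii). If $\nu=1$ then $I$ is acyclic and $\ell=0$. Let $2\leq\nu<\infty$.

Tensoring $\mu_\nu$ with $I^{\nu-2}$ shows that $I^{2\nu-2}\to I^{\nu-1}$ vanishes in $\cd(A^e)$. By Proposition~\ref{splitting}, $A/I^r$ is equivalent to $A\ltimes I^r[1]$ for $r=2\nu-2$. If $\QQ\subset R$, Theorem~\ref{rational} gives the same for $r=\nu$. In either case the quotients $A/I^{\min(2^i,r)}$ form a tower of length $\lceil\log_2r\rceil$, whose top $A/I^r$ has $A$ as a retract.

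One more step removes the summand. Choose a surjective quasi-isomorphism $S'\to A/I^r$ with $S'$ semi-free, and a quasi-isomorphism $S'\to A\ltimes I^r[1]$ over $B$. Pull back to $S'$ the square zero extension
$$A\ltimes\cone(\id_{I^r})\longrightarrow A\ltimes I^r[1]\,.$$
The result is equivalent to $A$. Hence $\ell\leq\lceil\log_2r\rceil+1$.
\end{proof}

\begin{remark}
For $\ca=R[t]/(t^r)$, with $|t|=n+1$ and $m=\infty$, we have $\nu=r$ and $\ell=\lceil\log_2r\rceil$. The example of Theorem~\ref{sharp} with $j=1$ has $\nu=2$ and $\ell=2$. So both cases in Theorem~\ref{introC} occur.
\end{remark}

\section{Obstruction theory}

We now decide when $f$ itself is principal, and show that the resulting ranges are optimal. We end with the application to `rigidification'.

\subsection{Obstruction classes}

Write $f^*:\cd(B^e)\to\cd(A^e)$ for restriction, and $f_!=B\lot_A-\lot_AB$ for its left adjoint.

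\begin{lemma}\label{linear}
The dg functor $f$ is principal if and only if there is a morphism $N\to M$ in $\cd(B^e)$ such that the composite $I\to f^*N\to f^*M$ is an isomorphism.
\end{lemma}

\begin{proof}
An equivalence from $A$ to a square zero extension with kernel $M$ is represented by a dg functor over $B$. This induces a quasi-isomorphism $I\to M$ which factors through $N$.

Conversely, we may take $M$ positively graded. As $N$ is semi-free, the given morphism is represented by a map $\phi:N\to M$. The quotient of $(A/I^2)\ltimes M$ by the ideal $\{(x,-\phi x)\mid x\in N\}$ is a square zero extension of $B$ with kernel $M$. The dg functor from $A$ to it is a quasi-isomorphism, by the five lemma.
\end{proof}

\begin{remark}\label{split}
If $f$ has a section which is a dg functor, then $\mu_2=0$ implies that $f$ is principal, for every $m$. Indeed, restrict a retraction $f^*N\to I$ along the section and apply Lemma~\ref{linear}.
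\end{remark}

\begin{definition}\label{classes}
Put $M_0=N$. Suppose that $N\to M_j$ has been constructed in $\cd(B^e)$. Complete the induced morphism $I\to f^*M_j$ to a triangle
$$I\longrightarrow f^*M_j\stackrel{\pi_j}{\longrightarrow}Q_j\stackrel{\theta_j}{\longrightarrow}I[1]$$
in $\cd(A^e)$. We call $\theta_j$ the \emph{$j$th obstruction class}. If it vanishes, choose a section $s_j$ of $\pi_j$, and let $M_{j+1}$ be the cone of the adjoint morphism $f_!Q_j\to M_j$.
\end{definition}

Thus $Q_0=I^2[1]$ and $\theta_0=\pm\mu_2[1]$.

\begin{lemma}\label{connectivity}
The bimodule $Q_j$ is $(2n+3+j(n+3))$-connective.
\end{lemma}

\begin{proof}
For $j=0$ this follows from \eqref{powers}. The octahedral axiom gives a triangle $f^*f_!Q_j\to Q_j\to Q_{j+1}\to$. Since $\pi_js_j=\id$, its first arrow is a retraction of the unit of the adjunction. Hence
$$Q_{j+1}\simeq\cone(Q_j\to f^*f_!Q_j)[1]\,.$$
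Take $Q_j$ semi-free and generated in degrees $\geq q$. The unit is then surjective, and its kernel is an extension of $B\otimes_AQ_j\otimes_AI$ by $I\otimes_AQ_j$. This kernel is $(q+n+1)$-connective, so $Q_{j+1}$ is $(q+n+3)$-connective.
\end{proof}

\begin{lemma}\label{comparison}
Let $1\leq j\leq\infty$. Suppose given a sequence $N\to Y_0\to Y_1\to\cdots$ in $\cd(B^e)$ and morphisms $Z_i\to f^*Y_i$ in $\cd(A^e)$, indexed by $0\leq i<j$, such that:
\begin{itemize}
\item[-] each induced morphism $I\oplus Z_i\to f^*Y_i$ is an isomorphism, and
\item[-] the composite $Z_i\to f^*Y_i\to f^*Y_{i+1}$ is zero whenever $i+1<j$.
\end{itemize}
Then the sections in Definition~\ref{classes} can be chosen so that $\theta_i=0$ for all $i<j$.
\end{lemma}

\begin{proof}
We construct morphisms $M_i\to Y_i$ under $N$ by induction; the first is given. Having $M_i\to Y_i$, the composite $f^*M_i\to f^*Y_i\simeq I\oplus Z_i\to I$ is a retraction of $I\to f^*M_i$. So $\theta_i=0$, and we may choose $s_i$ to be killed by this retraction. Then $Q_i\to f^*Y_i$ factors through $Z_i$. If $i+1<j$, it follows that $Q_i\to f^*Y_{i+1}$ is zero. By adjunction, $M_i\to Y_{i+1}$ extends to $M_{i+1}$.
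\end{proof}

\begin{theorem}\label{obstruction}
\begin{itemize}
\item[(i)] The dg functor $f$ is principal if and only if the sections can be chosen so that all the classes $\theta_i$ vanish.
\item[(ii)] If $m\leq2n+1+j(n+3)$ and $\theta_0,\ldots,\theta_{j-1}$ vanish, then $f$ is principal.
\end{itemize}
In particular, for $m\leq3n+4$, the dg functor $f$ is principal if and only if $\mu_2=0$.
\end{theorem}

\begin{proof}
(i) If $f$ is principal, take $M$ as in Lemma~\ref{linear} and apply Lemma~\ref{comparison} with $Y_i=M$ and $Z_i=0$. Conversely, suppose that all $\theta_i$ vanish, and let $M$ be the homotopy colimit of the $M_i$. By Lemma~\ref{connectivity}, $\HH_q(I)\to\HH_q(M_i)$ is bijective for each $q$ once $i$ is large. So $I\to f^*M$ is an isomorphism, and Lemma~\ref{linear} applies.

(ii) The homology of $I[1]$ lies in degrees $\leq m+1$. For $i\geq j$ the bimodule $Q_i$ is $(m+2)$-connective, by Lemma~\ref{connectivity}. By (P3), $\theta_i=0$ whatever the choices.
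\end{proof}

For $j=0$ and $m=n+1$ we recover a fiber sequence as in \cite{Tab}, since then $M\simeq\HH_{n+1}(\ca)[n+1]$.

\subsection{Optimality}

\begin{theorem}\label{sharp}
Let $n,j\geq0$ and $m_0=2n+2+j(n+3)$. Over every $R$ there is a positively graded dg category $\ca$, with finitely many objects and with homology in degrees $0$, $n+1$ and $m_0$ only, which has the following property. For every $m\geq m_0$, the classes $\theta_0,\ldots,\theta_{j-1}$ vanish for suitable choices, but $\PP_m(\ca)\to\PP_n(\ca)$ is not principal.
\end{theorem}

\begin{proof}
For $j=0$ take $R[t]/(t^3)$ with $|t|=n+1$. Here $\mu_2\neq0$, because $t^2\neq0$.

Let $j\geq1$, and put $l=j+1$ and $q=n+3$. We will build a square zero extension $A_0\to B_0$ and an $A_0$-module $X$ which does not come from $B_0$, although the first $j$ obstructions cannot detect this. The Postnikov invariant of $X$ imitates a higher Whitehead product. Modules are covariant, and $R_x$ denotes the module with value $R$ at the object $x$ and $0$ elsewhere.

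\smallskip

\emph{Step 1: the base.} Let $C'$ be the $R$-linear category generated by $0\to1\to\cdots\to lq-2$, with all composites of two consecutive arrows equal to zero. Let $C''$ be the $R$-linear path category of $0\to1\to2$. Over $C'$, for $a\leq b$, the module $\Ext^*(R_a,R_b)$ is $R$ in degree $b-a$, and products of generators are generators. Over $C''$ it is $R$ in degree $b-a$ if $b-a\in\{0,1\}$, and zero otherwise.

Let $C=C'\otimes_RC''$, whose objects are pairs. Put
$$x_0=(0,0),\qquad x_i=(iq-1,1)\ \ (0<i<l),\qquad x_l=(lq-2,2)\,,$$
and $L_i=R_{x_i}[n+1+iq]$. The K\"unneth formula gives morphisms $a_i:L_{i-1}\to L_i$ in the derived category of $C$ such that:
\begin{itemize}
\item[-] $\mathbb{R}\mathrm{Hom}_C(L_0,L_l)=0$;
\item[-] for all other pairs $i\leq i'$, the homology of $\mathbb{R}\mathrm{Hom}_C(L_i,L_{i'})$ is free of rank one, in degree $0$, on $a_{i'}\cdots a_{i+1}$.
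\end{itemize}
Let $B_0\to C$ be the reduced cobar-bar resolution. It is semi-free. It is also \emph{directed}: its complexes of morphisms are free of finite total rank, its endomorphism algebras are $R$, and its nonzero morphisms respect the product order on the objects.

For a directed dg category $D$, let $\overline D$ be the ideal of morphisms between distinct objects. Let $D^!=T(\overline D[1]^\vee)$ be the dual of its bar construction. This dg category acts by cap products on the bar resolutions of the $R_x$. It computes the derived morphisms between the $R_x$ and their composition, compatibly with restriction.

\smallskip

\emph{Step 2: the extension.} Since $B_0$ is semi-free, the positive-length part of its bar construction projects quasi-isomorphically onto $(\overline{B}_0/\overline{B}_0^{\,2})[1]$. So $a_i$ is represented in $B_0^!$ by a chain map
$$\alpha_i:B_0(x_{i-1},x_i)\longrightarrow R[q-1]$$
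which vanishes on decomposable morphisms. Define
$$A_0=B_0\oplus I_0,\qquad I_0=\bigoplus_{i=1}^lRe_i\,,$$
where $e_i:x_{i-1}\to x_i$ is a cycle of degree $q-2=n+1$. The products of $e_i$ with morphisms between distinct objects are zero. The differential of $b\in B_0(x_{i-1},x_i)$ is changed to $db+\alpha_i(b)e_i$.

Then $A_0\to B_0$ is a square zero extension. The dg category $A_0^!$ is obtained from $B_0^!$ by freely adjoining morphisms $\epsilon_i$, dual to $\pm e_i$, with $d\epsilon_i=\alpha_i$. In particular every $a_i$ vanishes over $A_0$. We shift the objects $x_i$ of $A_0^!$ and $B_0^!$ so that they correspond to the $L_i$. Then $|\alpha_i|=0$ and $|\epsilon_i|=1$.

Choose $w\in B_0^!(x_0,x_l)$ with $dw=\alpha_l\cdots\alpha_1$. The cycle $\alpha_l\cdots\alpha_2\epsilon_1-w$ defines a morphism
$$\xi:L_0\longrightarrow L_l[-1]$$
in the derived category of $A_0$. We claim that $\xi\neq0$.

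Filter $A_0^!(x_0,x_l)$ by the number $k$ of letters $\epsilon_i$. The graded piece for $k=0$ is acyclic. By Step 1, the piece for $k\geq1$ has homology only in degree $k$. This homology is free on the words obtained from $\alpha_l\cdots\alpha_1$ by replacing $k$ of the letters $\alpha_i$ by the corresponding $\epsilon_i$. The first page of the spectral sequence is thus the chain complex of a simplex with $l$ vertices, shifted by one. Hence $\HH_1(A_0^!(x_0,x_l))=R$, and $\xi$ is the class of a vertex. This proves the claim.

\smallskip

\emph{Step 3: the module.} Let $X$ be a positively graded semi-free $A_0$-module representing the fiber of $\xi$. Its homology is $R_{x_0}$ in degree $n+1$ and $R_{x_l}$ in degree $n-1+lq=m_0$. A $B_0$-module with this homology is the sum of its shifted homology modules, because $\mathbb{R}\mathrm{Hom}_C(L_0,L_l)=0$. Since $\xi\neq0$, the module $X$ is not such a sum. Therefore \emph{$X$ is not quasi-isomorphic to the restriction of a $B_0$-module}.

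For $1\leq i\leq l$, let $G_i$ be the mapping fiber of $\alpha_l\cdots\alpha_{i+1}:L_i\to L_l$, formed with the bar resolutions over $B_0$. There are natural maps $G_i\to G_{i+1}$, and $G_i$ is the homotopy pullback of
$$L_i\stackrel{a_{i+1}}{\longrightarrow}L_{i+1}\longleftarrow G_{i+1}\,.$$
Let $i<l$. As $a_{i+1}$ vanishes over $A_0$, the projection $G_i\to L_i$ has a section in the derived category of $A_0$ whose composite with $G_i\to G_{i+1}$ is zero.

The pair $(\alpha_1,w)$ defines a map $L_0\to G_1$ over $B_0$. For $1\leq i\leq j$, let $X_i$ be the mapping fiber of $L_0\to G_1\to G_i$. We get a sequence of $B_0$-modules $X_1\to\cdots\to X_j$. The homology of $X_i$ is supported at the three objects $x_0$, $x_i$ and $x_l$.

Over $A_0$, the element $\epsilon_1$ gives a homotopy from $L_0\to G_1$ to the composite of $\pm\xi$ with $L_l[-1]\to G_1$. This yields a map of $A_0$-modules $X\to X_1$, and each composite $X\to X_i$ is a quasi-isomorphism at $x_0$ and at $x_l$. The sections above give morphisms $L_i[-1]\to G_i[-1]\to X_i$ which are isomorphisms at $x_i$. Hence, in the derived category of $A_0$,
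\begin{equation}\label{decomp}
X\oplus L_i[-1]\stackrel{\sim}{\longrightarrow}X_i\,,\qquad\text{and }L_i[-1]\to X_{i+1}\text{ is zero for }i<j\,.
\end{equation}

\smallskip

\emph{Step 4: the dg category.} Let $\ca$ be $A_0$ with one more object $\ast$, where
$$\ca(\ast,\ast)=R,\qquad\ca(\ast,x)=X(x),\qquad\ca(x,\ast)=0\,.$$
Let $B$ be the disjoint union of $B_0$ and an object $\ast$ with endomorphisms $R$. The kernel $J=I_0\oplus X$ of $\ca\to B$ has homology in degrees $n+1$ and $m_0$, while that of $B$ lies in degree $0$. So $\ca\to B$ is quasi-isomorphic to $\PP_m(\ca)\to\PP_n(\ca)$ for all $m\geq m_0$. Lemma~\ref{model} provides a free model $A\to\ca\to B$, and $I\to J$ is a quasi-isomorphism.

If $f$ were principal, then $I$ would come from a $B$-bimodule by Lemma~\ref{linear}. Then $X=J(\ast,-)$ would come from a $B_0$-module, contrary to Step 3.

Finally, regard an $A_0$-module $Z$ as an $\ca$-bimodule, with value $Z(x)$ at $(\ast,x)$ and $0$ at all other pairs. In the same way, $B_0$-modules become $B$-bimodules. The map $X\to X_1$ factors through $X/I_0X$, so we have maps of $B$-bimodules
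$$N\longrightarrow J/J^2=I_0\oplus X/I_0X\longrightarrow I_0\oplus X_1\longrightarrow\cdots\longrightarrow I_0\oplus X_j\,.$$
By \eqref{decomp}, Lemma~\ref{comparison} applies with $Y_{i-1}=I_0\oplus X_i$ and $Z_{i-1}=L_i[-1]$. Thus $\theta_0,\ldots,\theta_{j-1}$ vanish for suitable choices.
\end{proof}

\begin{remark}
Together with Theorem~\ref{main}, the case $j=1$ shows that a retract of a square zero extension of $B$ need not be equivalent to a square zero extension of $B$.
\end{remark}

\subsection{Rigidification}

Let $\cc$ be a cofibrant dg category, with any set of objects, and let $F_n:\cc\to\PP_n(\ca)$ be a dg functor. We ask whether $F_n$ lifts to $\PP_m(\ca)$. The `rigidification' problem of \cite{Tab} is the case $n=0$, $m=\infty$.

Use the free model constructed after Lemma~\ref{model}, and lift $F_n$ along the trivial fibration $B\to\PP_n(\ca)$ to $F:\cc\to B$. Write $\Der(\cc,F^*N)$ for the complex of derivations of $\cc$ with values in $F^*N$. With $\delta$ as in Definition~\ref{kinv}, put
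$$\omega(F)=[\delta F]\in\HH_{-1}\Der(\cc,F^*N)\,.$$

\begin{corollary}\label{rigid}
If $\mu_2=0$, then $F_n$ lifts to $\PP_m(\ca)$ if and only if $\omega(F)=0$.

More generally, let $2\leq\nu<\infty$. Put $r=\nu$ if $\QQ\subset R$, and $r=2\nu-2$ otherwise. Then $F_n$ lifts to $\PP_m(\ca)$ if and only if $F$ lifts to $A/I^r$. This holds if and only if $\lceil\log_2r\rceil$ successive obstruction classes vanish, for suitable intermediate lifts.
\end{corollary}

\begin{proof}
Since $A\to B\times_{\PP_n(\ca)}\PP_m(\ca)$ is a trivial fibration, $F_n$ lifts to $\PP_m(\ca)$ if and only if $F$ lifts to $A$. A lift to $A$ gives one to $A/I^r$, where we take $r=2$ for the first assertion.

Conversely, $A$ is a retract of $A/I^r$, by Theorem~\ref{main} and the proof of Theorem~\ref{length}. A lift of $F$ to $A/I^r$ lifts further to the dg category $\wS$ of Lemma~\ref{retract}, which maps to $A$ over $B$.

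By \eqref{twisted}, a lift of $F$ to $A/I^2$ has the form $(F,h)$, where $h$ is a derivation of degree $0$ with $hd-dh=\delta F$. So it exists if and only if $\omega(F)=0$. After pulling back to a semi-free resolution of its base, the same argument applies to each of the $\lceil\log_2r\rceil$ square zero extensions in the tower $A/I^{\min(2^i,r)}$.
\end{proof}

\end{document}
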